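\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Id}{\mathbb I}
\newcommand{\LL}{\mathrm L}
\newcommand{\MM}{\mathrm M}
\newcommand{\NN}{\mathrm N}
\newcommand{\RR}{\mathrm R}
\newcommand{\Ss}{\mathrm S}
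\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\VV}{\mathsf V}
\newcommand{\nn}{\mathsf n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\res}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}_{\mathrm{res}}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\title[Adjoint orbits and prescribed submatrices]{Counting matrices in an adjoint orbit\\ with a prescribed submatrix}
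\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the number of matrices in a conjugacy class over a finite field that have a given submatrix in an arbitrary set of rows and columns. The answer is a finite sum of Hall scalar products, in which skew modified Hall--Littlewood functions are paired with the image of a product of two dual $q$-Whittaker functions under vertex operators. This extends a theorem of Ram, in which the submatrix consists of entire columns. The proof uses the Hall algebra of the projective line. The same method solves Ram's problem of counting the restrictions of a partial linear map by their similarity invariants. As applications, we obtain closed formulas for the number of completions of any submatrix to a nilpotent matrix, and to a matrix with a given irreducible characteristic polynomial.
\end{abstract}
\maketitle
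\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Fix a prime power $q$ and an integer $n\geq 1$, and let $\Irr_q$ be the set of monic irreducible polynomials in $\Fq[x]$. The elementary divisors of an $n\times n$ matrix over $\Fq$ attach a partition $\LL(\pp)$ to each $\pp\in\Irr_q$, in such a way that $\sz{\LL}:=\sum_\pp|\LL(\pp)|\deg\pp$ equals $n$. The matrices with a given $\LL$ form one orbit $\cC(\LL)$ for the adjoint action of $\GL_n(\Fq)$. This paper counts the elements of such an orbit that contain a given submatrix. For subsets $I,J$ of $[n]=\{1,\ldots,n\}$, let $T[I,J]$ be the submatrix of $T$ in the rows $I$ and the columns $J$.

\begin{definition}
Let $D$ be a matrix over $\Fq$ with rows indexed by $I\subseteq[n]$ and columns indexed by $J\subseteq[n]$. A \emph{completion} of $D$ is an $n\times n$ matrix $T$ with $T[I,J]=D$. We write $\eta(D,\LL)$ for the number of completions of $D$ in $\cC(\LL)$.
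\end{definition}

\begin{example}\label{eg:intro}
If $n=4$, $I=\{1,2\}$, $J=\{2,3\}$ and $D=0$, the completions are the matrices
\[
\begin{pmatrix}
*&0&0&*\\ {*}&0&0&*\\ {*}&*&*&*\\ {*}&*&*&*
\end{pmatrix}.
\]
\end{example}

\begin{problem}\label{prob:main}
Find $\eta(D,\LL)$ for all $I$, $J$, $D$ and $\LL$.
\end{problem}

Deciding whether a completion exists in a given class is a classical question. It was settled for principal submatrices by S\'a~\cite{Sa} and Thompson~\cite{Thompson}, and for entire rows or columns by Zaballa~\cite{Zaballa}. Cabral and Silva~\cite{CabralSilva} treated arbitrary submatrices, and Dodig and Sto\v si\'c~\cite{DodigStosic} gave explicit conditions over algebraically closed fields. Completion problems have also been studied through representations of the Kronecker quiver (see Han~\cite{Han}), for which Sz\'ant\'o~\cite{Szanto} computed several families of Hall numbers.

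The enumerative question is more recent. Ram~\cite[Problem~1.3]{Ram} asked for the number of matrices in an orbit with any given set of prescribed entries. His main theorem \cite[Thm.~2.31]{Ram}, which is the closest predecessor of ours, solves Problem~\ref{prob:main} for $I=[n]$ by means of his formula for subspace profiles~\cite{RamProfiles}. When all prescribed entries are zero, formulas for Hessenberg patterns follow from work of Abreu, Nigro and Ram~\cite{ANR}, and formulas for patterns coming from posets have been announced by Mallahi-Karai, Ram and Salmasian~\cite{MRS}. These cover the case of Problem~\ref{prob:main} in which $D=0$ and $I\cap J=\emptyset$. We know of no earlier formula for a general submatrix, or for a general principal submatrix.

Our main result solves Problem~\ref{prob:main} completely. Let $\Id$ be the $n\times n$ identity matrix and consider the matrix pencil $x\,\Id[I,J]-D$. Its Kronecker canonical form has singular blocks of sizes $\alpha_i\times(\alpha_i-1)$ and $(\beta_j-1)\times\beta_j$ for two partitions $\alpha$ and $\beta$. Its finite and infinite elementary divisors are recorded by a partition-valued function $\MM$ on $\Irr_q\cup\{\infty\}$, where $\deg\infty=1$. Put
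\[
\rho=n-|\alpha|-|\beta|-\sz{\MM},\qquad \rho_0=n-|I\cup J|.
\]
We will see that $\rho\geq\rho_0$. Write $\nn(\lambda)=\sum_i(i-1)\lambda_i$ and $\Pi_m=\prod_{i=1}^m(1-q^{-i})$.

\begin{theorem*}[Theorem~\ref{thm:main} below]
For all $I$, $J$, $D$ and $\LL$,
\[
\eta(D,\LL)=\frac{q^{\epsilon}}{c(\LL)}\,\frac{\Pi_{\rho_0}}{\Pi_\rho}\sum_{\NN}q^{\sz{\NN}}c(\NN)\,\langle A_{\LL\NN},B_{D\NN}\rangle,
\]
where $\epsilon=n^2-|I||J|-(\rho+1)n+\binom{\rho+1}{2}-\nn(\alpha)-\nn(\beta)$.
\end{theorem*}

The sum runs over the finitely many $\NN$ with $\NN(\pp)\subseteq\LL(\pp)\cap\MM(\pp)$ for all $\pp$, and $c(\NN)$ is the order of the centralizer attached to the class $\NN$. The first entry of the Hall scalar product is Ram's product of skew modified Hall--Littlewood functions,
\[
A_{\LL\NN}=\prod_{\pp}p_{\deg\pp}\circ\widetilde H_{\LL(\pp)/\NN(\pp)}(X;t)\Big|_{t=q}.
\]
The second entry is
\[
B_{D\NN}=\HH\Big(z_1\cdots z_\rho\,A_{\MM\NN}\big[(q-1)(z_1+\cdots+z_\rho)\big]\Big)\big(Q^*_\alpha Q^*_\beta\big).
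\]
In this expression $Q^*_\alpha=(-1)^{|\alpha|}\omega Q_\alpha(X;q)$ is a multiple of a dual $q$-Whittaker function. The linear map $\HH$ sends $z_1^{a_1}\cdots z_\rho^{a_\rho}$ to the composition $\HH_{a_1}\cdots\HH_{a_\rho}$, where $\HH_a=\sum_{i\geq0}h_{a+i}[(q-1)X]\,h_i^\perp$ is a form of Jing's vertex operator~\cite{Jing}.

For $I=[n]$ one has $\beta=\emptyset$ and $\rho=0$. No vertex operator is then applied, only the term $\NN=\MM$ survives, and the formula becomes Ram's (Remark~\ref{rem:ram}). Our proof does not use that case. We regard a pencil as a map of vector bundles on the projective line, adjoin random rows and then random columns, and follow the cokernel in the Hall algebra of coherent sheaves. The structure of this algebra is due to Kapranov~\cite{Kapranov} and Baumann and Kassel~\cite{BK}; Alvarenga and Mo\c co~\cite{AM} have used it to count Hecke modifications. The main difficulty beyond the case of columns is that the pencil may have a kernel. Proposition~\ref{prop:theta} deals with this.

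The method also determines how many restrictions of a linear map defined on a subspace have given similarity invariants (Theorem~\ref{thm:res}). This answers \cite[Problem~2.7]{Ram}, which was solved there for restrictions of operators and left open even for maps without nonzero invariant subspaces.

Section~\ref{sec:prelim} collects what we need about pencils, symmetric functions and the Hall algebra. The two counting theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:applications} applies the first of them to principal submatrices, to completions with a given characteristic polynomial, and to polynomiality in $q$. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}
For a partition $\lambda$ we write $\lambda'$ for its conjugate and $\ell(\lambda)$ for its number of parts. We use $|\lambda|$ and $\nn(\lambda)$ for arbitrary integer vectors as well. Put $[m]_q!=\prod_{i=1}^m\frac{q^i-1}{q-1}$ and
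\[
\gamma_m=|\GL_m(\Fq)|=q^{m^2}\Pi_m=q^{\binom m2}(q-1)^m[m]_q!.
\]
All random choices from finite sets are uniform.

\subsection{Matrix pencils and sheaves}
Let $\PP^1$ be the projective line over $\Fq$, with homogeneous coordinates $x_0,x_1$ and affine coordinate $x=x_1/x_0$. Its set of closed points is $\Irr_q\cup\{\infty\}$. We use the following standard facts about coherent sheaves on $\PP^1$ (see \cite{BK,Schiffmann}). Each is a direct sum of a torsion sheaf and line bundles $\cO(a)$, with summands unique up to isomorphism. All groups $\Ext^2$ vanish, as does $\Ext^1$ from a vector bundle to a torsion sheaf, and $\Ext^1(\cO(a),\cO(b))=0$ for $b\geq a-1$. The Euler form $\chi=\dim\Hom-\dim\Ext^1$ is
\begin{equation}\label{eq:euler}
\chi(\cB,\cA)=\rk\cB\,\rk\cA+\rk\cB\,\deg\cA-\deg\cB\,\rk\cA.
\end{equation}

A \emph{type} is a finitely supported function $\MM$ from closed points to partitions. The torsion sheaf of type $\MM$ is $\cT_\MM=\bigoplus_{\pp,i}\cO_\pp/\mathfrak m_\pp^{\MM(\pp)_i}$, and its degree is $\sz{\MM}$. Set $c(\MM)=|\Aut\cT_\MM|$. Explicitly \cite[II~(1.6)]{Macdonald}, a point of degree $d$ with partition $\lambda$ contributes to $c(\MM)$ the factor
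\[
q^{d\sum_i(\lambda_i')^2}\prod_{i\geq1}\prod_{j=1}^{\lambda'_i-\lambda'_{i+1}}(1-q^{-dj}).
\]
Conjugacy classes correspond to the types with $\MM(\infty)=\emptyset$, and for these $c(\MM)$ is the centralizer order. Let $g^\LL_{\MM\NN}$ be the number of subsheaves of $\cT_\LL$ of type $\MM$ with quotient of type $\NN$. It is a product of values of Hall polynomials, so $g^\LL_{\MM\NN}=g^\LL_{\NN\MM}$ by \cite[II~(4.3)]{Macdonald}.

A pencil $xC-D$ of size $a\times b$ defines a morphism $\varphi=x_1C-x_0D:\cO(-1)^b\to\cO^a$, and every morphism between these bundles has this form. Consider its Kronecker canonical form \cite[Ch.~XII]{Gantmacher}. A singular block of size $m\times(m-1)$ is injective with cokernel $\cO(m-1)$. A singular block of size $(m-1)\times m$ is surjective with kernel $\cO(-m)$. The regular part is injective, and its cokernel is the torsion sheaf given by the elementary divisors. Therefore
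\begin{equation}\label{eq:kronecker}
\ker\varphi\cong\cK_\beta:=\bigoplus_{i=1}^{\ell(\beta)}\cO(-\beta_i),\qquad
\coker\varphi\cong\cT_\MM\oplus\cE_\alpha,\qquad
\cE_\alpha:=\bigoplus_{i=1}^{\ell(\alpha)}\cO(\alpha_i-1).
\end{equation}
We call $(\alpha,\beta,\MM)$ the \emph{Kronecker invariants} of the pencil. In particular, $T\in\cC(\LL)$ if and only if $x_1\Id-x_0T$ has cokernel isomorphic to $\cT_\LL$.

By the Kronecker invariants of a prescribed submatrix $D$ we mean those of $x\,\Id[I,J]-D$. Let $r=n-|J|$ and $s=n-|I|$ be the numbers of missing columns and rows. Counting the columns and rows of the canonical form gives the first two of the identities
\begin{equation}\label{eq:rho}
r=\rho+\ell(\alpha),\qquad s=\rho+\ell(\beta),\qquad \rho=\rho_0+\ell(\MM(\infty)).
\end{equation}
For the third, note that the fibre of $\coker\varphi$ at $\infty$ is the cokernel of $\Id[I,J]$. Hence $\ell(\alpha)+\ell(\MM(\infty))=|I\setminus J|=r-\rho_0$.

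\subsection{Symmetric functions}
Let $\Lambda$ be the algebra of symmetric functions over $\QQ$ in an alphabet $X$. We follow Macdonald~\cite{Macdonald} for the functions $e_k,h_k,p_k$, the involution $\omega$, the Hall scalar product $\langle\cdot,\cdot\rangle$, and the adjoint $h_i^\perp$ of multiplication by $h_i$. If $E$ is an expression in $q$ and some variables, then $G\mapsto G[E]$ is the $\QQ$-algebra homomorphism that sends $p_k$ to $E$ with $q$ and every variable replaced by its $k$th power. With $\Omega=\sum_{k\geq0}h_k$ we have
\[
\Omega[E+E']=\Omega[E]\,\Omega[E'],\qquad \langle G,\Omega[XE]\rangle=G[E],
\]
and, for a single variable $z$,
\[
\Omega[(q-1)z]=\frac{1-z}{1-qz},\qquad G[X+z]=\sum_{i\geq0}z^ih_i^\perp G.
\]

For a list of variables $z=(z_1,\ldots,z_m)$ we write $Z=z_1+\cdots+z_m$, and similarly for other letters. A bar inverts all variables, $[z^\delta]$ extracts a coefficient, and $\CT$ takes the constant term in all variables other than those of $X$. Put
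\[
\Delta(z)=\prod_{i<j}\frac{1-z_j/z_i}{1-qz_j/z_i},
\]
expanded as a power series in the ratios $z_{i+1}/z_i$. For a concatenation of two lists,
\[
\Delta(z,y)=\Delta(z)\,\Delta(y)\,\Omega[(q-1)Y\bar Z].
\]

Let $F_\LL\in\Lambda$ be the invariant flag generating function of the type $\LL$. Thus the coefficient of $z^\delta$ in $F_\LL(z_1,\ldots,z_m)$ is the number of chains $0=\cT_0\subseteq\cdots\subseteq\cT_m=\cT_\LL$ with $\deg(\cT_i/\cT_{i-1})=\delta_i$. By \cite[Prop.~2.11]{RamProfiles}, applied at each point, $F_\LL$ is the value at $t=q$ of $\prod_\pp p_{\deg\pp}\circ\widetilde H_{\LL(\pp)}(X;t)$. Here $\widetilde H_\lambda$ is the modified Hall--Littlewood function, and $p_d\,\circ$ raises $t$ and the variables to the power $d$. The skew functions of \cite{Ram} are $\widetilde H_{\lambda/\mu}=\sum_\nu g^\lambda_{\mu\nu}(t)\widetilde H_\nu$, where $g^\lambda_{\mu\nu}(t)$ is the Hall polynomial. The function $A_{\LL\MM}$ of the introduction is therefore
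\begin{equation}\label{eq:A}
A_{\LL\MM}=\sum_{\Ss}g^\LL_{\MM\Ss}F_\Ss.
\end{equation}
It is the generating function of chains that start at a subsheaf of type $\MM$ and end at $\cT_\LL$, and it is homogeneous of degree $\sz\LL-\sz\MM$. Cutting a chain at an intermediate term shows that
\begin{equation}\label{eq:coproduct}
A_{\LL\NN}[E+E']=\sum_\RR A_{\RR\NN}[E]\,A_{\LL\RR}[E'].
\end{equation}
We abbreviate
\[
\phi_{\LL\MM}(z)=A_{\LL\MM}[(q-1)Z].
\]
This is a symmetric polynomial in $z$. It equals $\delta_{\LL\MM}$ when the list $z$ is empty.

Let $P_\lambda$ and $Q_\lambda=b_\lambda P_\lambda$ be the Hall--Littlewood functions with parameter $t=q$, where $b_\lambda=\prod_i\prod_{j=1}^{\lambda'_i-\lambda'_{i+1}}(1-q^j)$. In terms of the dual $q$-Whittaker function $\widetilde W_{\lambda'}=\omega P_\lambda$, we have
\[
Q^*_\lambda:=Q_\lambda[-X]=(-1)^{|\lambda|}b_\lambda\widetilde W_{\lambda'}.
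\]
These functions form a basis of $\Lambda$. Replacing $X$ by $-X$ in \cite[III~(2.15) and (4.4)]{Macdonald} gives, for $\ell(\lambda)\leq m$,
\begin{equation}\label{eq:Q}
Q^*_\lambda=[z^\lambda]\,\Omega[(q-1)XZ]\,\Delta(z),\qquad
\Omega[(q-1)XZ]=\sum_{\ell(\mu)\leq m}Q^*_\mu\,P_\mu(z).
\end{equation}
Call $\lambda\in\ZZ^m$ \emph{dominant} if it is weakly decreasing. The rule $P_{\lambda+(1^m)}(z)=z_1\cdots z_mP_\lambda(z)$ defines $P_\lambda(z)$ for all dominant $\lambda$, and these form a basis of the symmetric Laurent polynomials. Comparing the two identities in \eqref{eq:Q} yields
\begin{equation}\label{eq:dual}
\CT\big(z^{-\mu}P_\lambda(z)\Delta(z)\big)=\delta_{\lambda\mu}\qquad(\lambda,\mu\text{ dominant}).
\end{equation}

\begin{definition}
For $a\in\ZZ$, let $\HH_a=\sum_{i\geq0}h_{a+i}[(q-1)X]\,h_i^\perp$, an operator on $\Lambda$. Define $\HH(f)$ for Laurent polynomials $f(z_1,\ldots,z_m)$ by linearity from $\HH(z^\delta)=\HH_{\delta_1}\cdots\HH_{\delta_m}$.
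\end{definition}

The number of variables is part of the data here. Up to a plethystic change of alphabet, $\HH_a$ is the operator of Jing~\cite{Jing}, and for symmetric $f$ the operators $\HH(f)$ are those of Shimozono and Zabrocki~\cite{SZ}. Since $\HH_aG=[z^a]\,\Omega[(q-1)Xz]\,G[X+1/z]$, induction on $m$ gives
\begin{equation}\label{eq:H}
\HH(f)\,G=\CT\big(\bar f\,\Delta(z)\,\Omega[(q-1)XZ]\,G[X+\bar Z]\big).
\end{equation}
In particular $Q^*_\lambda=\HH(z^\lambda)1$. Now take $G=Q^*_\alpha Q^*_\beta$ in \eqref{eq:H}, and expand the two factors by the first identity of \eqref{eq:Q}, using lists $y$ and $u$ of lengths $\ell(\alpha)$ and $\ell(\beta)$. Pairing with $A_{\LL\NN}$ gives
\begin{equation}\label{eq:ctform}
\langle A_{\LL\NN},\HH(f)(Q^*_\alpha Q^*_\beta)\rangle
=\CT\Big(\bar f\,y^{-\alpha}u^{-\beta}\,\phi_{\LL\NN}(z,y,u)\,\Delta(z,y)\,\Delta(u)\,\Omega[(q-1)U\bar Z]\Big).
\end{equation}
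The argument of $\CT$ is a Laurent polynomial times a power series in the consecutive ratios of the list $(z,y,u)$, so its constant term is a finite sum.

\subsection{The Hall algebra of the projective line}
The results of this subsection are versions of the relations found in \cite{Kapranov,BK}, and we do not claim them as new. We prove them because the normalizations matter.

Let $\mathcal H$ be the $\QQ$-vector space with basis the isomorphism classes $[\cF]$ of coherent sheaves. Define $[\cA][\cB]$ to be the average, over $\Ext^1(\cB,\cA)$, of the class of the middle term of the extension $0\to\cA\to\cF\to\cB\to0$. Let $(\cdot,\cdot)$ be the bilinear form for which $([\cF],[\cF'])$ is the number of isomorphisms $\cF\to\cF'$. It is symmetric and positive definite.

The group $\Aut\cF$ acts on the exact sequences $0\to\cA\to\cF\to\cB\to0$. Its stabilizers are isomorphic to $\Hom(\cB,\cA)$, and its orbits are the extension classes with middle term $\cF$. Counting these sequences gives Riedtmann's formula
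\begin{equation}\label{eq:riedtmann}
\sum_{\theta:\cA\hookrightarrow\cF}\big([\coker\theta],[\cB]\big)=q^{-\chi(\cB,\cA)}\big([\cA][\cB],[\cF]\big),
\end{equation}
where $\theta$ runs over injective morphisms. So, in the basis $[\cF]/|\Aut\cF|$, the structure constants are the Hall numbers twisted by the biadditive form $\chi$. Hence $\mathcal H$ is associative \cite[Lecture~1]{Schiffmann}.

We write $[\MM]$ for $[\cT_\MM]$. For vector bundles $\cV,\cV'$ of rank $m$ we have $[\MM][\cV]=[\cT_\MM\oplus\cV]$ and $|\Hom(\cV,\cT_\MM)|=q^{m\sz\MM}$. Together with \eqref{eq:riedtmann} this gives
\begin{align}
\big([\MM][\cV],[\RR][\cV']\big)&=q^{m\sz\RR}\big([\MM],[\RR]\big)\big([\cV],[\cV']\big),\label{eq:split}\\
\big([\Ss][\NN],[\RR]\big)&=c(\Ss)\,c(\NN)\,g^\RR_{\NN\Ss}.\label{eq:torsion}
\end{align}

\begin{definition}
Let $\VV_m$ be the linear map from Laurent polynomials in $m$ variables to $\mathcal H$ given by
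\[
\VV_m(z^\delta)=q^{\nn(\delta)}[\cO(\delta_1-1)]\cdots[\cO(\delta_m-1)].
\]
\end{definition}

For dominant $\lambda$ all the extensions split, so $\VV_m(z^\lambda)=q^{\nn(\lambda)}[\bigoplus_i\cO(\lambda_i-1)]$. Thus the image of $\VV_m$ is the span of the vector bundles of rank $m$. For homogeneous $g$, the definition gives
\begin{equation}\label{eq:concat}
\VV_k(f)\,\VV_m(g)=q^{-k\deg g}\,\VV_{k+m}\big(f(z_1,\ldots,z_k)\,g(z_{k+1},\ldots,z_{k+m})\big).
\end{equation}

For a vector bundle $\cV$, let $\cV_{\rm rat}$ be its sheaf of rational sections and put $\cP(\cV)=\cV_{\rm rat}/\cV$. Both are injective quasi-coherent sheaves.

\begin{lemma}\label{lem:kernels}
If $\cV$ has rank $m$, then exactly $A_{\LL\MM}[q^m-1]$ of the $q^{m\sz\LL}$ morphisms $\cT_\LL\to\cP(\cV)$ have a kernel of type $\MM$.
\end{lemma}
\begin{proof}
Let $\iota(\Ss)$ be the number of injections $\cT_\Ss\to\cP(\cV)$. The required number is $\sum_\Ss g^\LL_{\MM\Ss}\,\iota(\Ss)$. Summing over $\MM$ gives $\sum_{\MM,\Ss}g^\LL_{\MM\Ss}\,\iota(\Ss)=q^{m\sz\LL}$, and these equations determine $\iota$ by induction on the degree. In one variable $F_\MM(z)=z^{\sz\MM}$. So \eqref{eq:coproduct}, with $\NN=\emptyset$, $E=1$ and $E'=q^m-1$, shows that the numbers $F_\Ss[q^m-1]$ satisfy the same equations. Hence $\iota(\Ss)=F_\Ss[q^m-1]$, and \eqref{eq:A} finishes the proof.
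\end{proof}

\begin{lemma}\label{lem:hecke}
For every Laurent polynomial $f$ in $m$ variables and every type $\LL$,
\[
\VV_m(f)\,[\LL]=q^{-m\sz\LL}\sum_\MM[\MM]\,\VV_m(f\phi_{\LL\MM}).
\]
\end{lemma}
\begin{proof}
The case $m=0$ is trivial. For a line bundle $\cV$ we have $\Ext^1(\cT_\LL,\cV)\cong\Hom(\cT_\LL,\cP(\cV))$, and the middle term attached to a morphism $\xi$ is the fibre product of $\cV_{\rm rat}$ and $\cT_\LL$ over $\cP(\cV)$. Its torsion subsheaf is $\ker\xi$. It is therefore the direct sum of $\ker\xi$ and a line bundle of degree $\deg\cV+\sz\LL-\deg\ker\xi$. In one variable $\phi_{\LL\MM}(z)=A_{\LL\MM}[q-1]\,z^{\sz\LL-\sz\MM}$, so the case $m=1$ follows from Lemma~\ref{lem:kernels}.

For $m>1$ we may take $f=f_1(z_1,\ldots,z_{m-1})z_m^a$, so that $\VV_m(f)=q^{(m-1)a}\VV_{m-1}(f_1)\VV_1(z_m^a)$. By induction,
\[
\VV_m(f)[\LL]=\sum_{\RR,\MM}q^{(m-1)a-\sz\LL-(m-1)\sz\RR}\,[\MM]\,\VV_{m-1}(f_1\phi_{\RR\MM})\,\VV_1(z_m^a\phi_{\LL\RR}).
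\]
Merging the last two factors by \eqref{eq:concat} lowers the exponent of $q$ by $(m-1)(a+\sz\LL-\sz\RR)$, which leaves $-m\sz\LL$. Now sum over $\RR$ using \eqref{eq:coproduct}.
\end{proof}

For dominant $\lambda\in\ZZ^m$ put $v_\lambda=\prod_{a\in\ZZ}[m_a]_q!$, where $m_a$ is the number of entries of $\lambda$ equal to $a$.

\begin{lemma}\label{lem:pairing}
Let $f$ be a Laurent polynomial in $z=(z_1,\ldots,z_m)$, and let $\lambda,\mu$ denote dominant vectors in $\ZZ^m$.
\begin{enumerate}
\item $\VV_m(f)=\sum_\lambda\CT(\bar fP_\lambda\Delta)\,\VV_m(z^\lambda)$.
\item $\CT(\bar P_\mu P_\lambda\Delta)=\delta_{\lambda\mu}\,[m]_q!/v_\lambda$.
\item If $g$ is a symmetric Laurent polynomial, homogeneous of degree $d$, then
\[
\big(\VV_m(f),\VV_m(g)\big)=\gamma_m\,q^{(m-1)d}\,\CT(\bar fg\Delta).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak J$ be the span of all products $(z_{i+1}-qz_i)h$, where $1\leq i<m$ and $h$ is a Laurent polynomial symmetric in $z_i$ and $z_{i+1}$.

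The dominant monomials span the Laurent polynomials modulo $\mathfrak J$. Indeed, suppose a monomial has exponents $a<b$ in positions $i,i+1$. Displaying only these positions, the choice $h=z^{(a,b-1)}+z^{(b-1,a)}$ gives
\[
z^{(a,b)}+z^{(b-1,a+1)}-qz^{(a+1,b-1)}-qz^{(b,a)}\in\mathfrak J.
\]
This expresses the monomial through lexicographically larger ones whose two new exponents lie in $[a,b]$. (For $b=a+1$ the first two terms coincide.) Repeated rewriting therefore terminates.

Next, $\VV_m$ vanishes on $\mathfrak J$. By \eqref{eq:concat} it suffices to treat $m=2$. Both $[\cO(a-1)][\cO(a)]$ and $[\cO(a)][\cO(a-1)]$ equal $[\cO(a)\oplus\cO(a-1)]$, so $\VV_2$ kills $(z_2-qz_1)(z_1z_2)^a$ for all $a\in\ZZ$. Apply Lemma~\ref{lem:hecke} with $\sz\LL=1$ and keep the torsion-free terms. Since $\phi_{\LL\emptyset}=(q-1)(z_1+z_2)$, we see that $\ker\VV_2$ is stable under multiplication by $z_1+z_2$. The products $(z_1z_2)^a(z_1+z_2)^b$ with $b\geq0$ span the symmetric Laurent polynomials, which proves the claim.

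The functional $f\mapsto\CT(\bar fP_\lambda\Delta)$ also vanishes on $\mathfrak J$. To see this, note that
\[
(z_{i+1}^{-1}-qz_i^{-1})\,\frac{1-z_{i+1}/z_i}{1-qz_{i+1}/z_i}=z_{i+1}^{-1}-z_i^{-1}
\]
is antisymmetric in $z_i,z_{i+1}$, while the product of the other factors of $\Delta$ is symmetric in them. So it suffices to check (1) on dominant monomials, where it is \eqref{eq:dual}.

Now consider the symmetrizer
\[
\Sym f=\sum_{\sigma\in S_m}\sigma\Big(f\prod_{i<j}\frac{z_i-qz_j}{z_i-z_j}\Big).
\]
It vanishes on $\mathfrak J$, because $(z_{i+1}-qz_i)(z_i-qz_{i+1})/(z_i-z_{i+1})$ is antisymmetric. By \cite[III~(1.4) and (2.1)]{Macdonald}, $\Sym 1=[m]_q!$ and $\Sym z^\lambda=v_\lambda P_\lambda$. The $P_\lambda$ are linearly independent, so $\ker\Sym=\mathfrak J$. As $\Sym P_\lambda=[m]_q!\,P_\lambda$, we conclude that
\begin{equation}\label{eq:PmodJ}
P_\lambda\equiv\frac{[m]_q!}{v_\lambda}\,z^\lambda\pmod{\mathfrak J}.
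\end{equation}
With \eqref{eq:dual}, this proves (2).

For (3) we may take $g=P_\lambda$ with $|\lambda|=d$. The automorphism group of $\bigoplus_i\cO(\lambda_i-1)$ has order
\[
\prod_a\gamma_{m_a}\prod_{\lambda_i>\lambda_j}q^{\lambda_i-\lambda_j+1}=\gamma_m\,\frac{v_\lambda}{[m]_q!}\,q^{(m-1)d-2\nn(\lambda)}.
\]
By \eqref{eq:PmodJ}, it follows that $(\VV_m(z^\mu),\VV_m(P_\lambda))=\delta_{\lambda\mu}\gamma_mq^{(m-1)d}$. Now apply (1).
\end{proof}

\section{Completions and restrictions}\label{sec:main}

\subsection{Completions of a submatrix}
Fix $I,J,D$, with Kronecker invariants $(\alpha,\beta,\MM)$ and with $r,s,\rho,\rho_0$ as in \eqref{eq:rho}. Fix also a conjugacy class $\cC(\LL)$ of $n\times n$ matrices. Choose independently a random completion $C$ of $\Id[I,J]$ and a random completion $T$ of $D$. Let $\mathbf P(D,\LL)$ be the probability that
\[
\Psi=x_1C-x_0T:\cO(-1)^n\to\cO^n
\]
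has cokernel isomorphic to $\cT_\LL$. The reason for letting $C$ vary is that the entries of $\Psi$ outside $I\times J$ become independent random linear forms.

\begin{lemma}\label{lem:random}
We have
\[
\eta(D,\LL)=q^{n^2-|I||J|}\,\frac{\Pi_{\rho_0}}{\Pi_r\Pi_s}\,\mathbf P(D,\LL).
\]
\end{lemma}
\begin{proof}
Let $p:\Fq^n\to\Fq^I$ be the coordinate projection and $j:\Fq^J\to\Fq^n$ the inclusion, so that $T[I,J]=pTj$. Consider the subgroups $G_1=\{g:pg=p\}$ and $G_2=\{g:gj=j\}$ of $\GL_n(\Fq)$.

We claim that the set of invertible $C$ with $pCj=pj$ is $G_1G_2$. One inclusion is clear. For the other, note that $j$ and $Cj$ both embed $W_0=\ker(pj)$ in $\ker p$. Choose an automorphism $g$ of $\ker p$ with $gj=Cj$ on $W_0$. Since $\ker p\cap\im j=j(W_0)$, we can extend $g$ to $\ker p+\im j$ by the rule $gj=Cj$, and then to $\Fq^n$ by the identity on a complement. Then $pg=p$, so $\ker g\subseteq\ker p$ and $g$ is invertible. Thus $g\in G_1$ and $g^{-1}C\in G_2$, proving the claim.

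We have $|G_1|=q^{sn}\Pi_s$ and $|G_2|=q^{rn}\Pi_r$. A matrix that agrees with $\Id$ in the rows $I$ and in the columns $J$ has $rs$ free entries, and its determinant is its principal minor on $[n]\setminus(I\cup J)$. Hence $|G_1\cap G_2|=q^{rs}\Pi_{\rho_0}$. Since $sn+rn-rs=n^2-|I||J|$, the matrix $C$ is invertible with probability $\Pi_r\Pi_s/\Pi_{\rho_0}$.

If $C$ is singular, then $\coker\Psi$ is nonzero at $\infty$ and is not isomorphic to $\cT_\LL$. If $C=g_1g_2$ with $g_i\in G_i$, then $\coker\Psi\cong\cT_\LL$ exactly when $g_1^{-1}Tg_2^{-1}\in\cC(\LL)$. The map $T\mapsto g_1^{-1}Tg_2^{-1}$ permutes the completions of $D$, so this event has probability $\eta(D,\LL)/q^{n^2-|I||J|}$.
\end{proof}

The kernel of the pencil enters through the following element of $\mathcal H$:
\[
\Theta=\frac{1}{|\Hom(\cK_\beta,\cO^s)|}\sum_{\theta:\cK_\beta\hookrightarrow\cO^s}[\coker\theta].
\]

\begin{proposition}\label{prop:hall}
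We have
\[
\mathbf P(D,\LL)=\frac{q^{-r^2}}{c(\LL)}\,\big(\Theta\,[\MM]\,[\cE_\alpha],\ \VV_r(1)\,[\LL]\big).
\]
\end{proposition}
\begin{proof}
The columns of $\Psi$ indexed by $J$ form a morphism $(\varphi,\varphi'):\cO(-1)^J\to\cO^I\oplus\cO^s$, where $\varphi$ is the prescribed pencil and $\varphi'$ is random. Let $\cF$ be its cokernel. Write $\cK$, $\cJ$ and $\cQ$ for the kernel, image and cokernel of $\varphi$, and let $\theta=\varphi'|_\cK$. If $\coker\Psi$ is torsion, then $\Psi$ is injective. So only those $\varphi'$ contribute for which $(\varphi,\varphi')$ is injective, that is, for which $\theta$ is injective.

We first find the distribution of $\cF$. The group $\Ext^1(\cJ,\cO^s)$ is a quotient of $\Ext^1(\cO^I,\cO^s)=0$. Hence $\theta$ is uniformly distributed in $\Hom(\cK,\cO^s)$, and the maps $\varphi'$ with a given $\theta$ form a coset of $\Hom(\cJ,\cO^s)$. Fix an injective $\theta$ and put $\cI=\coker\theta$. Then $\varphi'$ induces a morphism $\xi:\cJ\to\cI$, and $\cF$ is the quotient of $\cO^I\oplus\cI$ by the graph of $\xi$. In other words, $\cF$ is the middle term of the pushout of
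\[
0\to\cJ\to\cO^I\to\cQ\to0
\]
along $-\xi$. When $\varphi'$ changes by an element of $\Hom(\cJ,\cO^s)$, the class of this pushout changes, up to sign, by the image of that element under
\[
\Hom(\cJ,\cO^s)\to\Ext^1(\cQ,\cO^s)\to\Ext^1(\cQ,\cI).
\]
The first map is onto because $\Ext^1(\cO^I,\cO^s)=0$, and the second because $\Ext^2$ vanishes. So the class is uniformly distributed in $\Ext^1(\cQ,\cI)$, and the average of $[\cF]$ for this $\theta$ is $[\cI][\cQ]$. By \eqref{eq:kronecker}, the average of $[\cF]$ over all $\varphi'$, counting the non-injective cases as zero, is $\Theta[\MM][\cE_\alpha]$.

Now fix $\varphi'$ with $(\varphi,\varphi')$ injective. The other $r$ columns of $\Psi$ induce a morphism $\cO(-1)^r\to\cF$ whose cokernel is $\coker\Psi$. Since $\Ext^1(\cO(-1),\cO(-1))=0$, this morphism is uniformly distributed in $\Hom(\cO(-1)^r,\cF)$, a space of dimension $r(2n-|J|)=rn+r^2$. As $\cF$ has rank $r$, every such morphism with torsion cokernel is injective. We have $\chi(\cT_\LL,\cO(-1)^r)=-rn$ and $[\cO(-1)^r]=\VV_r(1)$. By \eqref{eq:riedtmann}, the number of morphisms with cokernel isomorphic to $\cT_\LL$ is therefore
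\[
\frac{q^{rn}}{c(\LL)}\big([\cF],\VV_r(1)[\LL]\big).
\]
Divide by $q^{rn+r^2}$ and average over $\varphi'$.
\end{proof}

\begin{proposition}\label{prop:theta}
Let $k=\ell(\beta)$, $u=(u_1,\ldots,u_k)$ and $z=(z_1,\ldots,z_\rho)$. For each type $\Ss$ put
\[
\psi_\Ss(z)=z_1\cdots z_\rho\cdot[u^\beta]\Big(\phi_{\Ss\emptyset}(u)\,\Delta(u)\,\Omega[(q-1)UZ]\Big).
\]
Then
\[
\Theta=\frac{\Pi_s}{\Pi_\rho}\,q^{-\binom\rho2-\rho|\beta|-\nn(\beta)}\sum_\Ss\frac{q^{-\sz\Ss}}{c(\Ss)}\,[\Ss]\,\VV_\rho(\psi_\Ss).
\]
\end{proposition}
\begin{proof}
The polynomial $\psi_\Ss$ is symmetric and homogeneous of degree $\rho+|\beta|-\sz\Ss$, and it vanishes if $\sz\Ss>|\beta|$. Recall that $s=k+\rho$. Both sides thus lie in the span of the sheaves of rank $\rho$ and degree $|\beta|$. This space is spanned by the elements $h=[\Ss]\VV_\rho(f)$ with $f$ homogeneous of degree $\rho+|\beta|-\sz\Ss$. It suffices to show that the pairing of either side with such an $h$ is
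\begin{equation}\label{eq:target}
\Pi_s\,q^{\rho^2+\binom\rho2-|\beta|-\nn(\beta)}\,\CT\big(\bar f\,\psi_\Ss\,\Delta(z)\big).
\end{equation}

By \eqref{eq:split} and Lemma~\ref{lem:pairing}(3), the sum on the right side pairs with $h$ to give
\[
q^{(\rho-1)\sz\Ss}\,\gamma_\rho\,q^{(\rho-1)(\rho+|\beta|-\sz\Ss)}\CT(\bar f\psi_\Ss\Delta)
=\Pi_\rho\,q^{\rho^2+(\rho-1)(\rho+|\beta|)}\CT(\bar f\psi_\Ss\Delta).
\]
Multiplying by the constant in front of the sum yields \eqref{eq:target}.

For the left side, note that $|\Hom(\cK_\beta,\cO^s)|=q^{s(k+|\beta|)}$. By \eqref{eq:euler}, $\chi(\cB,\cK_\beta)=\rho k-s|\beta|$ for every $\cB$ of rank $\rho$ and degree $|\beta|$. Since $k(s+\rho)=s^2-\rho^2$, formula \eqref{eq:riedtmann} gives
\begin{equation}\label{eq:adjoint}
(\Theta,h)=q^{\rho^2-s^2}\big([\cK_\beta]\,h,[\cO^s]\big).
\end{equation}
Let $\kappa$ be the dominant vector $(1-\beta_k,\ldots,1-\beta_1)$ and let $w=(w_1,\ldots,w_k)$. Then
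\[
[\cK_\beta]=q^{-\nn(\kappa)}\VV_k(w^\kappa),\qquad [\cO^s]=q^{-\binom s2}\VV_s(w_1\cdots w_kz_1\cdots z_\rho).
\]
Only the torsion-free terms of $[\cK_\beta]h$ contribute to \eqref{eq:adjoint}. By Lemma~\ref{lem:hecke} and \eqref{eq:concat}, their sum is
\[
q^{-\nn(\kappa)-k(\rho+|\beta|)}\,\VV_s\big(w^\kappa\phi_{\Ss\emptyset}(w)f(z)\big),
\]
with the variables in the order $(w,z)$. Lemma~\ref{lem:pairing}(3) now shows that $([\cK_\beta]h,[\cO^s])$ equals
\[
\gamma_s\,q^{\binom s2-\nn(\kappa)-k(\rho+|\beta|)}\,
\CT\Big(w_1^{\beta_k}\cdots w_k^{\beta_1}\,\overline{\phi_{\Ss\emptyset}(w)}\;\bar f\;z_1\cdots z_\rho\,\Delta(w,z)\Big).
\]
Substitute $w_i=1/u_{k+1-i}$. This turns $\Delta(w,z)$ into $\Delta(u)\Delta(z)\Omega[(q-1)UZ]$, so the constant term is $\CT(\bar f\psi_\Ss\Delta(z))$. Moreover,
\[
\nn(\kappa)=\binom k2-(k-1)|\beta|+\nn(\beta),\qquad \binom s2=\binom k2+k\rho+\binom\rho2,
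\]
so the exponent of $q$ is $\binom\rho2-|\beta|-\nn(\beta)$. Substituting in \eqref{eq:adjoint} gives \eqref{eq:target}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $I,J\subseteq[n]$, let $D$ be a prescribed submatrix in the rows $I$ and columns $J$ with Kronecker invariants $(\alpha,\beta,\MM)$, and let $\cC(\LL)$ be a conjugacy class of $n\times n$ matrices over $\Fq$. Put $\rho=n-|\alpha|-|\beta|-\sz\MM$ and $\rho_0=n-|I\cup J|$. Then
\[
\eta(D,\LL)=\frac{q^{\epsilon}}{c(\LL)}\,\frac{\Pi_{\rho_0}}{\Pi_\rho}\sum_{\NN}q^{\sz{\NN}}c(\NN)\,\langle A_{\LL\NN},B_{D\NN}\rangle,
\]
where
\begin{align*}
B_{D\NN}&=\HH\big(z_1\cdots z_\rho\,\phi_{\MM\NN}(z_1,\ldots,z_\rho)\big)\big(Q^*_\alpha Q^*_\beta\big),\\
\epsilon&=n^2-|I||J|-(\rho+1)n+\binom{\rho+1}{2}-\nn(\alpha)-\nn(\beta).
\end{align*}
\end{theorem}
\begin{proof}
We evaluate the pairing in Proposition~\ref{prop:hall}. Let $y$ be a list of $\ell(\alpha)$ variables, so that $[\cE_\alpha]=q^{-\nn(\alpha)}\VV_{\ell(\alpha)}(y^\alpha)$ and the list $(z,y)$ has length $r$. By Proposition~\ref{prop:theta}, Lemma~\ref{lem:hecke} and \eqref{eq:concat},
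\begin{align*}
\Theta[\MM][\cE_\alpha]&=\frac{\Pi_s}{\Pi_\rho}\,q^{\epsilon'}\sum_{\Ss,\NN}\frac{q^{-\sz\Ss}}{c(\Ss)}\,[\Ss][\NN]\,\VV_r\big(\psi_\Ss(z)\,\phi_{\MM\NN}(z)\,y^\alpha\big),\\
\VV_r(1)[\LL]&=\sum_\RR q^{-rn}\,[\RR]\,\VV_r\big(\phi_{\LL\RR}(z,y)\big).
\end{align*}
Here $\epsilon'=-\binom\rho2-\rho(n-\rho)-\nn(\alpha)-\nn(\beta)$, because $|\alpha|+|\beta|+\sz\MM=n-\rho$.

The polynomial $\phi_{\LL\RR}$ is symmetric of degree $n-\sz\RR$. By \eqref{eq:split}, \eqref{eq:torsion} and Lemma~\ref{lem:pairing}(3), the $(\Ss,\NN)$ term of the first sum pairs with the $\RR$ term of the second to give
\[
\gamma_r\,c(\NN)\,g^\RR_{\NN\Ss}\;q^{-\sz\Ss-rn+r\sz\RR+(r-1)(n-\sz\RR)}\,
\CT\Big(\overline{\psi_\Ss\,\phi_{\MM\NN}}\;y^{-\alpha}\,\phi_{\LL\RR}(z,y)\,\Delta(z,y)\Big).
\]
If $g^\RR_{\NN\Ss}\neq0$, then $\sz\RR=\sz\NN+\sz\Ss$ and the exponent of $q$ is $\sz\NN-n$. Insert the definition of $\psi_\Ss$ and sum over $\Ss$ and $\RR$. By \eqref{eq:A} and \eqref{eq:coproduct},
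\[
\sum_{\RR,\Ss}g^\RR_{\NN\Ss}\,\phi_{\Ss\emptyset}(u)\,\phi_{\LL\RR}(z,y)=\sum_\RR\phi_{\RR\NN}(u)\,\phi_{\LL\RR}(z,y)=\phi_{\LL\NN}(z,y,u).
\]
The resulting constant term is the right side of \eqref{eq:ctform} for $f=z_1\cdots z_\rho\,\phi_{\MM\NN}(z)$, so it equals $\langle A_{\LL\NN},B_{D\NN}\rangle$. As $q^{-r^2}\gamma_r=\Pi_r$, Proposition~\ref{prop:hall} gives
\[
\mathbf P(D,\LL)=\frac{\Pi_r\Pi_s}{\Pi_\rho}\,\frac{q^{\epsilon'-n}}{c(\LL)}\sum_\NN q^{\sz\NN}c(\NN)\,\langle A_{\LL\NN},B_{D\NN}\rangle.
\]
Finally $n^2-|I||J|+\epsilon'-n=\epsilon$, and the theorem follows from Lemma~\ref{lem:random}.
\end{proof}

\begin{example}
In Example~\ref{eg:intro} the pencil is $\left(\begin{smallmatrix}0&0\\x&0\end{smallmatrix}\right)$. So $\alpha=\beta=(1)$, the type $\MM$ consists of the partition $(1)$ at the point $x$, and $\rho=\rho_0=1$, $\epsilon=5$. Let $\cC(\LL)$ be the class of idempotents of rank one, and put $\tau=(q-1)(q^2-1)(q^3-1)$. Then
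\[
c(\LL)=q^3(q-1)\tau,\qquad \phi_{\LL\emptyset}=(q-1)\tau\,e_3e_1,\qquad \phi_{\LL\MM}=\tau\,e_2e_1.
\]
Formula \eqref{eq:ctform} gives $\langle A_{\LL\emptyset},B_{D\emptyset}\rangle=(q-1)^2\tau$ and $\langle A_{\LL\MM},B_{D\MM}\rangle=(2q+1)\tau$. Hence
\[
\eta(D,\LL)=q^2\big((q-1)+q(2q+1)\big)=2q^4+2q^3-q^2.
\]
To check this directly, write the idempotent as $ab^{\mathsf T}$ with $b^{\mathsf T}a=1$. It completes $D$ when $a_1=a_2=0$ or $b_2=b_3=0$. Each condition holds for $(q+1)q^3$ idempotents, and both hold for $q^2$ of them.
\end{example}

\subsection{Restrictions of partial linear maps}
Let $W$ be a subspace of $V=\Fq^n$, with inclusion $j$, and let $T:W\to V$ be linear. The pencil $xj-T$ has injective leading coefficient, so its Kronecker invariants have the form $(\lambda',\emptyset,\LL)$ with $\LL(\infty)=\emptyset$. This says that $T$ is the direct sum of an operator in $\cC(\LL)$ and of chains $e_1\mapsto\cdots\mapsto e_a$, undefined on $e_a$, whose lengths $a$ are the parts of $\lambda'$. The pair $(\lambda,\LL)$ is the pair of \emph{similarity invariants} of $T$ used in \cite{Ram}; see \cite[Prop.~4.2]{Ram}. It satisfies $\lambda_1=n-\dim W$ and $|\lambda|+\sz\LL=n$.

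\begin{remark}\label{rem:ram}
Suppose $I=[n]$, and let the partial map defined by $D$ have similarity invariants $(\mu,\MM)$. Then $\alpha=\mu'$, $\beta=\emptyset$ and $\rho=0$, so Theorem~\ref{thm:main} reads
\[
\eta(D,\LL)=(-1)^{|\mu|}\,b_{\mu'}\,q^{n\mu_1-|\mu|-\nn(\mu')}\,\frac{c(\MM)}{c(\LL)}\,\langle A_{\LL\MM},\widetilde W_\mu\rangle.
\]
This is \cite[Thm.~2.31]{Ram}, with its normalizing factor evaluated by \cite[Prop.~2.14]{Ram}.
\end{remark}

As in \cite{Ram}, the symbol $\res{\lambda,\LL}{\mu,\MM}$ counts the subspaces of $W$ on which $T$ restricts to a map with similarity invariants $(\mu,\MM)$. It vanishes unless $|\mu|+\sz\MM=n$ and $\mu_1\geq\lambda_1$. The next theorem evaluates it in all remaining cases. The case $\lambda=\emptyset$ is equivalent to \cite[Thm.~2.29]{Ram}.

\begin{theorem}\label{thm:res}
Suppose $|\lambda|+\sz\LL=|\mu|+\sz\MM=n$ and $r=\mu_1-\lambda_1\geq0$. Let $z$ and $y$ be lists of $r$ and $\lambda_1$ variables. Then
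\[
\res{\lambda,\LL}{\mu,\MM}=\frac{q^{\nn(\mu')-\nn(\lambda')-r\lambda_1}}{\gamma_r}\,
\CT\Big(\overline{\phi_{\LL\MM}(z)}\;y^{-\lambda'}\,P_{\mu'}(z,y)\,\Delta(z,y)\Big).
\]
The constant term is the coefficient of $Q^*_{\mu'}$ in $\HH(\phi_{\LL\MM}(z))\,Q^*_{\lambda'}$. In particular, for $\LL=\MM=\emptyset$ it is the coefficient of $Q^*_{\mu'}$ in $\HH_0^{\,r}Q^*_{\lambda'}$.
\end{theorem}
\begin{proof}
The pencil of $T$ gives an exact sequence
\[
0\to W\otimes\cO(-1)\to V\otimes\cO\to\cF_T\to0,\qquad \cF_T\cong\cT_\LL\oplus\cE_{\lambda'}.
\]
Both $\Hom(\cO,\cO(-1))$ and $\Ext^1(\cO,\cO(-1))$ vanish. So pushing out along linear maps $\pi:W\to\Fq^r$ defines a bijection $\Hom(W,\Fq^r)\to\Ext^1(\cF_T,\cO(-1)^r)$. If $\pi$ is onto, the middle term is $\cF_{T'}$, where $T'$ is the restriction of $T$ to $\ker\pi$. Otherwise the middle term has a summand $\cO(-1)$, and it is not isomorphic to $\cT_\MM\oplus\cE_{\mu'}$. Each subspace of codimension $r$ in $W$ is the kernel of $\gamma_r$ surjections. Hence the coefficient of $[\cT_\MM\oplus\cE_{\mu'}]$ in $\VV_r(1)[\LL][\cE_{\lambda'}]$ is
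\[
\gamma_r\,q^{-r(n-\lambda_1)}\res{\lambda,\LL}{\mu,\MM}.
\]
On the other hand, Lemma~\ref{lem:hecke} and \eqref{eq:concat} give
\[
\VV_r(1)[\LL][\cE_{\lambda'}]=q^{-rn-\nn(\lambda')}\sum_\NN[\NN]\,\VV_{\mu_1}\big(\phi_{\LL\NN}(z)\,y^{\lambda'}\big).
\]
By Lemma~\ref{lem:pairing}(1), the same coefficient is $q^{-rn-\nn(\lambda')+\nn(\mu')}$ times the constant term in the statement. This proves the formula. By \eqref{eq:H} and \eqref{eq:Q},
\[
\HH(f)\,Q^*_{\lambda'}=\CT\big(\bar f\,y^{-\lambda'}\Delta(z,y)\,\Omega[(q-1)X(Z+Y)]\big),
\]
and the second identity in \eqref{eq:Q} gives the remaining assertions.
\end{proof}

\begin{example}
The chain $e_1\mapsto e_2\mapsto e_3\mapsto e_4$ in $\Fq^4$ has $\lambda'=(4)$ and $\LL=\emptyset$. One computes
\[
\HH_0Q^*_{(4)}=q\,Q^*_{(4)}+(q^2-1)\,Q^*_{(3,1)}+q(q-1)\,Q^*_{(2,2)}.
\]
So among the $q^2+q+1$ planes in its domain, $q+1$ give a restriction with $\mu=(2,1,1)$ and $q^2$ give one with $\mu=(2,2)$.
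\end{example}

\section{Applications to matrix enumeration}\label{sec:applications}

\subsection{Principal submatrices}
The interlacing theorem of S\'a and Thompson decides when a class has a member with a given principal submatrix. The following corollary counts these members.

\begin{corollary}\label{cor:principal}
Suppose $I=J$ has $n-r$ elements and $D\in\cC(\MM)$. Then
\[
\eta(D,\LL)=\frac{q^{n(r-1)-\binom r2}}{c(\LL)}\sum_{\NN,\kappa}q^{\sz\NN}c(\NN)\,\frac{[r]_q!}{v_\kappa}\,
\langle A_{\MM\NN},Q^*_\kappa\rangle\,\langle A_{\LL\NN},Q^*_{\kappa+(1^r)}\rangle,
\]
where $\kappa$ runs over partitions with at most $r$ parts, regarded as vectors in $\ZZ^r$.
\end{corollary}
\begin{proof}
Here $\alpha=\beta=\emptyset$ and $\rho=\rho_0=r$, so $\epsilon=n(r-1)-\binom r2$. Pairing the second identity of \eqref{eq:Q} with $A_{\MM\NN}$ gives
\[
z_1\cdots z_r\,\phi_{\MM\NN}(z)=\sum_\kappa\langle A_{\MM\NN},Q^*_\kappa\rangle\,P_{\kappa+(1^r)}(z).
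\]
By \eqref{eq:H}, \eqref{eq:Q} and Lemma~\ref{lem:pairing}(2), we have $\HH(P_\nu(z))1=([r]_q!/v_\nu)\,Q^*_\nu$ for partitions $\nu$ with at most $r$ parts. Since $v_{\kappa+(1^r)}=v_\kappa$, the result follows from Theorem~\ref{thm:main}.
\end{proof}

This sum has no cancellation: by \cite[Thm.~2.29]{Ram}, each scalar product in it is a positive multiple of a number of subspaces.

\subsection{Completions with a given characteristic polynomial}
We return to an arbitrary $D$ and keep the notation of Theorem~\ref{thm:main}. For a type $\NN$ with $\NN(\infty)=\emptyset$, let $f_\NN=\prod_\pp\pp^{|\NN(\pp)|}$ be the characteristic polynomial of $\cC(\NN)$. For a monic polynomial $f=\prod_\pp\pp^{n_\pp}$, Ram~\cite[proof of Thm.~4.8]{Ram} showed that
\[
C_f:=\sum_{f_\Ss=f}\frac{F_\Ss}{c(\Ss)}=\prod_\pp p_{\deg\pp}\circ h_{n_\pp}\Big[\frac{X}{t-1}\Big]\Big|_{t=q}.
\]

\begin{corollary}\label{cor:charpoly}
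For monic $f$ of degree $n$, the number of completions of $D$ with characteristic polynomial $f$ is
\[
q^\epsilon\,\frac{\Pi_{\rho_0}}{\Pi_\rho}\sum_{\NN}q^{\sz\NN}\,\langle C_{f/f_\NN},B_{D\NN}\rangle,
\]
where $\NN$ runs over the types with $\NN(\infty)=\emptyset$ and $f_\NN\mid f$.
\end{corollary}
\begin{proof}
The product $[\Ss][\NN]$ is an average, so its coefficients add up to $1$. By \eqref{eq:torsion}, this means that $\sum_\LL g^\LL_{\NN\Ss}/c(\LL)=1/(c(\NN)c(\Ss))$. Hence $\sum_{f_\LL=f}A_{\LL\NN}/c(\LL)$ equals $C_{f/f_\NN}/c(\NN)$ for the types $\NN$ in the statement, and vanishes for all others. Now sum Theorem~\ref{thm:main} over $\LL$.
\end{proof}

In two cases the symmetric functions can be eliminated. For a closed point $\pp$ put
\[
\zeta_\pp=\prod_{i=0}^{\ell(\MM(\pp))-1}\big(1-q^{-(\rho-i)\deg\pp}\big).
\]
By \eqref{eq:rho}, $\zeta_\infty=\Pi_\rho/\Pi_{\rho_0}$. Let $\xi:\cT_\MM\to\cP(\cO^\rho)$ be a random morphism, and let $\pi_\NN$ be the probability that its kernel has type $\NN$. Lemma~\ref{lem:kernels} says that
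\begin{equation}\label{eq:pi}
\phi_{\MM\NN}(1,q,\ldots,q^{\rho-1})=q^{\rho\sz\MM}\pi_\NN.
\end{equation}
The components of $\xi$ at different points are independent. The restriction of $\xi$ to any subsheaf is uniformly distributed, because $\cP(\cO^\rho)$ is injective. On the socle at $\pp$, the map $\xi$ is a random $\rho\times\ell(\MM(\pp))$ matrix over the residue field. So $\zeta_\pp$ is the probability that $\xi$ is injective at $\pp$. We also record the identity
\begin{equation}\label{eq:exponent}
\epsilon+\epsilon''=n^2-n-|I||J|,\qquad\text{where }\ \epsilon''=\binom\rho2+\rho(n-\rho)+\nn(\alpha)+\nn(\beta).
\end{equation}

\begin{theorem}\label{thm:nilpotent}
Put $k_j=\sum_i\min(j,\MM(x)_i)$ for $j\geq0$. The number of nilpotent completions of $D$ is
\[
q^{n^2-n-|I||J|}\Big(1+\sum_{j\geq1}q^{-j\rho}\big(q^{k_j}-q^{k_{j-1}}\big)\Big)\prod_{\pp\in\Irr_q\setminus\{x\}}\zeta_\pp.
\]
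\end{theorem}
\begin{proof}
Let $\mathrm{ev}:\Lambda\to\QQ$ be the homomorphism $G\mapsto G[1/(q-1)]$. If $G$ is homogeneous of degree $d$, then $\langle C_{x^d},G\rangle=\mathrm{ev}(G)$, and for $a\geq0$,
\[
\mathrm{ev}(\HH_aG)=\sum_{i\geq0}\mathrm{ev}(h_i^\perp G)=G\Big[\frac1{q-1}+1\Big]=q^d\,\mathrm{ev}(G).
\]
By iteration, $\mathrm{ev}(\HH(g)G)=q^{md}\,g(1,q,\ldots,q^{m-1})\,\mathrm{ev}(G)$ for each polynomial $g$ in $m$ variables. In particular $\mathrm{ev}(Q^*_\alpha)=q^{\nn(\alpha)}$, and \eqref{eq:pi} gives $\mathrm{ev}(B_{D\NN})=q^{\epsilon''}\pi_\NN$. By Corollary~\ref{cor:charpoly} and \eqref{eq:exponent}, the required number is
\[
q^{n^2-n-|I||J|}\,\zeta_\infty^{-1}\sum_\NN q^{\sz\NN}\pi_\NN,
\]
where $\NN$ runs over the types supported at $x$.

This sum is $\zeta_\infty\prod_{\pp\in\Irr_q\setminus\{x\}}\zeta_\pp$ times the expected cardinality of the stalk of $\ker\xi$ at $x$. For $j\geq1$, the stalk of $\cT_\MM$ at $x$ has $q^{k_j}-q^{k_{j-1}}$ elements that generate a submodule of length $j$. Each of them lies in $\ker\xi$ with probability $q^{-j\rho}$. Adding the contribution of the zero element gives the formula.
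\end{proof}

When nothing is prescribed, Theorem~\ref{thm:nilpotent} gives the count $q^{n^2-n}$ of Fine and Herstein~\cite{FH}.

\begin{theorem}\label{thm:irreducible}
Let $f$ be monic and irreducible of degree $n$, and suppose $r=n-|J|$ and $s=n-|I|$ are positive. If $\rho=0$, no completion of $D$ has characteristic polynomial $f$. If $\rho\geq1$, the number of such completions is
\[
q^{n^2-n-|I||J|}\,\frac{\Pi_{r-1}\Pi_{s-1}}{\Pi_{\rho-1}}\prod_{\pp\in\Irr_q}\zeta_\pp.
\]
\end{theorem}
\begin{proof}
The matrices with characteristic polynomial $f$ form one class $\cC(\LL)$, with $F_\LL=p_n$ and $c(\LL)=q^n-1$. Since $\sz\MM<n$, only $\NN=\emptyset$ contributes to Theorem~\ref{thm:main}. Recall that $p_n$ is orthogonal to every product of two homogeneous elements of positive degree. If $\rho=0$, then $\alpha$ and $\beta$ are nonempty by \eqref{eq:rho} and $B_{D\emptyset}$ is a multiple of $Q^*_\alpha Q^*_\beta$, so the count is zero.

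Let $\rho\geq1$, and write $\mathrm{ev}_j(G)=G(1,q,\ldots,q^{j-1})$. For $a,j\geq1$ we have
\[
\langle p_n,\HH_aG\rangle=(q^n-1)\,\mathrm{ev}_1(G),\qquad
\mathrm{ev}_j(\HH_aG)=(1-q^{-j})\,q^{ja}\,\mathrm{ev}_{j+1}(G).
\]
In the first identity $G$ is homogeneous of degree $n-a$, and only the term $i=n-a$ of $\HH_a$ survives. The second holds for all $G$, because $h_m[q^j-1]=(1-q^{-j})q^{jm}$ for $m\geq1$. Iterating the second identity and using \eqref{eq:rho}, we get
\[
\mathrm{ev}_\rho(Q^*_\alpha)=q^{\rho|\alpha|+\nn(\alpha)}\frac{\Pi_{r-1}}{\Pi_{\rho-1}},\qquad
\mathrm{ev}_\rho(Q^*_\beta)=q^{\rho|\beta|+\nn(\beta)}\frac{\Pi_{s-1}}{\Pi_{\rho-1}}.
\]
In the same way, if $g$ is a homogeneous polynomial divisible by $z_1\cdots z_\rho$ and $G$ has degree $n-\deg g$, then
\[
\langle p_n,\HH(g)G\rangle=(q^n-1)\,\Pi_{\rho-1}\,g(1,q,\ldots,q^{\rho-1})\,\mathrm{ev}_\rho(G).
\]
With \eqref{eq:pi}, this gives $\langle p_n,B_{D\emptyset}\rangle=(q^n-1)\,q^{\epsilon''}\pi_\emptyset\,\Pi_{r-1}\Pi_{s-1}/\Pi_{\rho-1}$. Since $\pi_\emptyset=\zeta_\infty\prod_{\pp\in\Irr_q}\zeta_\pp$, the result follows from Theorem~\ref{thm:main} and \eqref{eq:exponent}.
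\end{proof}

The excluded case of entire columns (or rows) is treated by Ram~\cite[Lemma~2.7]{RamSimple}. It is closely related to the splitting subspace theorem of Chen and Tseng~\cite{CT}.

\begin{example}
The submatrix of Example~\ref{eg:intro} has $q^7(2q-1)$ nilpotent completions. For each monic irreducible quartic, it has $q^5(q-1)^3$ completions with that characteristic polynomial.
\end{example}

\subsection{Polynomiality}
Define the \emph{shape} of $(D,\LL)$ to consist of the partitions $\alpha$, $\beta$, $\MM(\infty)$ and the multiset of triples $(\deg\pp,\LL(\pp),\MM(\pp))$, taken over those $\pp\in\Irr_q$ at which $\LL$ or $\MM$ is nonempty. The following corollary is in the spirit of Hubery's theorem~\cite{Hubery} on Hall polynomials for affine quivers.

\begin{corollary}\label{cor:polynomial}
Fix $n,I,J$ and a shape. There is a polynomial in $\QQ[t]$ whose value at $q$ is $\eta(D,\LL)$ for every prime power $q$ and every pair $(D,\LL)$ of that shape over $\Fq$.
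\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} expresses $\eta(D,\LL)$ as the value at $q$ of an element of $\QQ(t)$ that depends only on the fixed data. Suppose the shape occurs over some finite field. For all large $q$ there are enough irreducible polynomials to build a class and a pencil in canonical form with this shape. The leading coefficient of that pencil has rank $|I|-\ell(\alpha)-\ell(\MM(\infty))=|I\cap J|$, so constant row and column operations turn it into $\Id[I,J]$. Thus the shape occurs for all large $q$. An element of $\QQ(t)$ that takes integer values at infinitely many integers is a polynomial.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Theorem~\ref{thm:main} counts the matrices in an adjoint orbit with prescribed entries whenever the prescribed positions form a product $I\times J$. For arbitrary sets of positions the problem of \cite{Ram} remains open, and Corollary~\ref{cor:polynomial} already fails for two positions that do not form a product. Indeed, the nilpotent matrices $\left(\begin{smallmatrix}a&1\\1&d\end{smallmatrix}\right)$ all lie in one class and correspond to the solutions of $a^2=-1$. There are two of them if $q\equiv1\pmod4$ and none if $q\equiv3\pmod4$. We end with two questions.

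\begin{question}
For which other sets of positions can the counts be expressed through the operators $\HH_a$, for all choices of the prescribed values?
\end{question}

\begin{question}
Corollary~\ref{cor:principal} is a sum of nonnegative terms. Is there a combinatorial rule without signs for $\eta(D,\LL)$ in general, from which the existence conditions of \cite{CabralSilva,DodigStosic} can be read off?
\end{question}

\begin{thebibliography}{99}
\bibitem{ANR} A. Abreu, A. Nigro and S. Ram, \emph{Counting points on Hessenberg varieties over finite fields}, preprint (2024).
\bibitem{AM} R. Alvarenga and L. Mo\c co, \emph{Hall algebras and Hecke modifications of vector bundles}, arXiv:2506.00186.
\bibitem{BK} P. Baumann and C. Kassel, \emph{The Hall algebra of the category of coherent sheaves on the projective line}, J. Reine Angew. Math. 533 (2001), 207--233.
\bibitem{CabralSilva} I. Cabral and F. C. Silva, \emph{Similarity invariants of completions of submatrices}, Linear Algebra Appl. 169 (1992), 151--161.
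\bibitem{CT} E. Chen and D. Tseng, \emph{The splitting subspace conjecture}, Finite Fields Appl. 24 (2013), 15--28.
\bibitem{DodigStosic} M. Dodig and M. Sto\v si\'c, \emph{Similarity class of a matrix with prescribed submatrix}, Linear Multilinear Algebra 57 (2009), 217--245.
\bibitem{FH} N. J. Fine and I. N. Herstein, \emph{The probability that a matrix be nilpotent}, Illinois J. Math. 2 (1958), 499--504.
\bibitem{Gantmacher} F. R. Gantmacher, \emph{The theory of matrices}, Vol.~2, Chelsea, 1959.
\bibitem{Han} Y. Han, \emph{Subrepresentations of Kronecker representations}, arXiv:math/0403088.
\bibitem{Hubery} A. Hubery, \emph{Hall polynomials for affine quivers}, Represent. Theory 14 (2010), 355--378.
\bibitem{Jing} N. Jing, \emph{Vertex operators and Hall--Littlewood symmetric functions}, Adv. Math. 87 (1991), 226--248.
\bibitem{Kapranov} M. Kapranov, \emph{Eisenstein series and quantum affine algebras}, J. Math. Sci. 84 (1997), 1311--1360.
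\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{MRS} K. Mallahi-Karai, S. Ram and H. Salmasian, \emph{Counting matrices of prescribed Jordan type in incidence algebras}, arXiv:2611.21451.
\bibitem{Ram} S. Ram, \emph{Enumerating matrices with prescribed entries in an adjoint orbit}, arXiv:2606.27497.
\bibitem{RamSimple} S. Ram, \emph{Simple operators and $q$-Whittaker coefficients of power sum symmetric functions}, arXiv:2411.16485.
\bibitem{RamProfiles} S. Ram, \emph{Subspace profiles over finite fields and $q$-Whittaker expansions of symmetric functions}, arXiv:2309.16607.
\bibitem{Sa} E. Marques de S\'a, \emph{Imbedding conditions for $\lambda$-matrices}, Linear Algebra Appl. 24 (1979), 33--50.
\bibitem{Schiffmann} O. Schiffmann, \emph{Lectures on Hall algebras}, arXiv:math/0611617.
\bibitem{SZ} M. Shimozono and M. Zabrocki, \emph{Hall--Littlewood vertex operators and generalized Kostka polynomials}, Adv. Math. 158 (2001), 66--85.
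\bibitem{Szanto} Cs. Sz\'ant\'o, \emph{Hall numbers and the composition algebra of the Kronecker algebra}, Algebr. Represent. Theory 9 (2006), 465--495.
\bibitem{Thompson} R. C. Thompson, \emph{Interlacing inequalities for invariant factors}, Linear Algebra Appl. 24 (1979), 1--31.
\bibitem{Zaballa} I. Zaballa, \emph{Matrices with prescribed rows and invariant factors}, Linear Algebra Appl. 87 (1987), 113--146.
\end{thebibliography}
\end{document}
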